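\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Otilda}{\widetilde{\Omega}}
\newcommand{\lgb}{\ell_B}
\newcommand{\lgd}{\ell_D}
\newcommand{\snc}{{\mathcal S}_{nc}}
\newcommand{\sncb}{{\mathcal S}^{B}_{nc}}
\newcommand{\sncd}{{\mathcal S}^{D}_{nc}}
\newcommand{\ncb}{NC^{B}}
\newcommand{\ncd}{NC^{D}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\begin{center}
{\bf\Large Annular non-crossing partitions of types B and D,\\[4pt]
via a dimension count}
\end{center}
\begin{center}
Claude\\
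Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Nica and Oancea that the posets
$\sncb(p,q)$ and $\ncb(p,q)$, of annular non-crossing permutations and
partitions of type B, are isomorphic. The genus condition which defines
$\sncb(p,q)$ says that two vector spaces are equal. By restricting this
equality to odd functions we obtain both the isomorphism and the
description of $\sncb(p,q)$ as an interval of the hyperoctahedral group.
The argument uses only elementary linear algebra. We also give a short
proof that $\ncb(p,1)$ is a lattice, and we deduce the corresponding
results of type D.
\end{abstract}

\section{Introduction}

Fix positive integers $p$ and $q$, and put $n:=p+q$ and
$X:=\{\pm1,\ldots,\pm n\}$. The permutations of $X$ which commute with
$x\mapsto -x$ form the hyperoctahedral group $B_n$. We consider the element
\[
\gamma:=(1,\ldots,p,-1,\ldots,-p)\,(p+1,\ldots,n,-(p+1),\ldots,-n)\in B_n ,
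\]
and think of its two cycles as the boundary circles of an annulus. Let
$\sncb(p,q)$ be the set of permutations in $B_n$ which are non-crossing in
this annulus, that is, which have genus zero with respect to $\gamma$ (see
Definition \ref{def:snc}).

For $\tau\in B_n$, let $\lgb(\tau)$ be the least number of factors needed to
write $\tau$ as a product of the generators $(i,-i)$ and $(i,j)(-i,-j)$,
where $i,j\in X$ and $|i|\neq|j|$. The group $B_n$ is partially ordered by
\begin{equation}\label{eq:order}
\sigma\leq\tau\ \Longleftrightarrow\
\lgb(\tau)=\lgb(\sigma)+\lgb(\sigma^{-1}\tau).
\end{equation}
This paper gives new proofs for the three theorems of Nica and Oancea
\cite{NO09}, which we state with their original numbers. The first one
identifies $\sncb(p,q)$ as an interval.

\begin{thm}\label{thm:interval}
A permutation $\tau\in B_n$ belongs to $\sncb(p,q)$ if and only if
$\tau\leq\gamma$.
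\end{thm}

\begin{notation}
$1^o$ A set $A\subseteq X$ is {\bf inversion-invariant} if $A=-A$. A block
of a partition which has this property is called a {\bf zero-block}.

$2^o$ We write $\Omega(\tau)$ for the partition into orbits of a permutation
$\tau$. If $\tau\in B_n$, then $\Otilda(\tau)$ is the result of merging all
the zero-blocks of $\Omega(\tau)$, if there are any, into a single block.
\end{notation}

\begin{defn}
The poset $\ncb(p,q)$ is the image of $\sncb(p,q)$ under $\Otilda$, where
$\pi\leq\rho$ means that each block of $\pi$ is contained in a block of
$\rho$.
\end{defn}

The main theorem is the following.

\begin{thm}\label{thm:iso}
The map $\Otilda:\sncb(p,q)\to\ncb(p,q)$ is an isomorphism of posets, where
$\sncb(p,q)$ carries the order \eqref{eq:order}.
\end{thm}

For two partitions $\pi,\rho$ of a set, let $\pi\wedge\rho$ be their
{\bf intersection meet}, whose blocks are the non-empty intersections of a
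block of $\pi$ with a block of $\rho$.

\begin{thm}\label{thm:lattice}
Let $n\geq2$. Then $\ncb(n-1,1)$ is a lattice, in which the greatest lower
bound of $\pi$ and $\rho$ is the intersection meet $\pi\wedge\rho$.
\end{thm}

\begin{rem}
We compare the proof given here with the two routes to Theorem
\ref{thm:iso} that are available from the literature.

\vspace{6pt}

{\em Route I: crossing patterns.}
In \cite{NO09}, Theorem \ref{thm:interval} is deduced from two earlier
results. One is the characterization of annular non-crossing permutations by
forbidden patterns, due to Mingo and Nica \cite{MN04}. The other is the
theory of type B in the disc \cite{Be03,BGN03,BW02b,R97}. Theorem
\ref{thm:iso} is then obtained by reconstructing the cyclic order on each
orbit and by a further analysis of patterns. Recent work on quasi-Coxeter
elements \cite{CPZ26} quotes the theorem from this source.

\vspace{6pt}

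{\em Route II: the orthogonal group.}
Brady and Watt \cite{BW02a} proved that the interval below an orthogonal
transformation is isomorphic to a lattice of subspaces. As a consequence,
elements of a finite reflection group which have a common upper bound are
ordered by reverse inclusion of their fixed spaces; see
\cite[Section 2.4]{A09} or \cite[Section 2.2]{G26}. This gives a quicker
passage from Theorem \ref{thm:interval} to Theorem \ref{thm:iso}. A complete
proof along these lines consists of the proof of Theorem \ref{thm:interval},
with the prerequisites listed above, followed by that of the Brady--Watt
theorem.

\vspace{6pt}

We keep from Route II the idea of using fixed spaces, but apply it to the
genus condition itself. One dimension count gives the formula
\begin{equation}\label{eq:intro}
(1-\gamma)\,F(\tau^{-1}\gamma)=V\ominus F(\tau),\qquad\tau\in\sncb(p,q),
\end{equation}
where $V$ is the space of odd functions on $X$, $F(\tau)$ is the subspace
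fixed by $\tau$, and $\ominus$ denotes orthogonal complement. Theorems
\ref{thm:interval} and \ref{thm:iso} then take a few lines each, and the
second does not depend on the first. We need no crossing patterns, no results
from the disc, and no construction of orthogonal transformations. Nor do we
have to separate the permutations which connect the two circles from those
which do not.
\end{rem}

\begin{rem}
Several ingredients are known in other settings. The dimension count in Lemma
\ref{lem:count} is a form of the linear algebra behind Scott's inequality
\cite{S77} and Mach\`{\i}'s homology of hypermaps \cite{M84}. Lemma
\ref{lem:dict} combines the usual encoding of partitions of type B by
subspaces (see \cite{R97}) with Carter's formula for length \cite{C72}. Under
the hypothesis $\tau\leq\gamma$, formula \eqref{eq:intro} restates a part of
Wall's description of factorizations of isometries \cite{W59} (see
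\cite[Section 2]{MP21}), and Section 4 amounts to a direct proof of the
consequence of \cite{BW02a} mentioned above. The permutations $\kappa_y$ of
Section 5, and the intervals of type A below them, occur in the computation of
a M\"obius function in \cite[Section 3]{GNO}, where the lattice property is
taken as known.

Whatever we need of these facts is proved below. The only result quoted
without proof is the classical description of non-crossing permutations of
type A in a disc (Proposition \ref{prop:disc}), and it is used only for the
lattice property.
\end{rem}

\begin{rem}
{\em (Plan of the paper.)} Section 2 sets up the notations. In Section 3 we
establish \eqref{eq:intro} and Theorem \ref{thm:interval}. Theorems
\ref{thm:iso} and \ref{thm:lattice} are proved in Sections 4 and 5, and
Section 6 treats type D.
\end{rem}

\section{Background on genus and fixed spaces}

\subsection{The genus condition}

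Permutations are composed from right to left. For permutations $\tau,\lambda$
of a finite set $W$, let $\#(\tau)$ be the number of orbits of $\tau$, and let
$\#(\tau,\lambda)$ be the number of orbits of the group generated by $\tau$
and $\lambda$. Put
\begin{equation}\label{eq:delta}
\delta(\tau,\lambda):=|W|+2\,\#(\tau,\lambda)
-\#(\tau)-\#(\tau^{-1}\lambda)-\#(\lambda).
\end{equation}
This is twice the genus of the pair $(\tau,\lambda)$, but we will not use its
topological meaning. The next definition is the one made in
\cite[Definitions 2.3 and 3.1]{NO09}.

\begin{defn}\label{def:snc}
We write $\snc(W,\lambda)$ for the set of permutations $\tau$ of $W$ with
$\delta(\tau,\lambda)=0$, and we put $\sncb(p,q):=\snc(X,\gamma)\cap B_n$.
\end{defn}

\subsection{Fixed spaces}

A permutation $\tau$ of $X$ acts on the Euclidean space $\bR^X$ as the
orthogonal transformation $f\mapsto f\circ\tau^{-1}$. Its fixed space
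$\Fix(\tau)$ consists of the functions which are constant on the orbits of
$\tau$, and so has dimension $\#(\tau)$. Since $\tau$ is orthogonal, the range
of $1-\tau$ is perpendicular to $\Fix(\tau)$. Note also that
$\Fix(\sigma^{-1}\tau)$ is the subspace on which $\sigma$ and $\tau$ agree.

Let
\[
V:=\{f\in\bR^X\mid f(-x)=-f(x)\mbox{ for all }x\in X\}
\]
be the space of odd functions. It has dimension $n$, and its orthogonal
complement is the space of even functions. Both spaces are invariant under
$B_n$. For $\tau\in B_n$ we put
\[
F(\tau):=\Fix(\tau)\cap V ;
\]
thus $\Fix(\tau)$ is the sum of $F(\tau)$ and a space of even functions.

\begin{lemma}\label{lem:dict}
Let $\sigma,\tau$ be in $B_n$.

$1^o$ $\Otilda(\sigma)\leq\Otilda(\tau)$ if and only if
$F(\tau)\subseteq F(\sigma)$.

$2^o$ $\dim F(\tau)$ is the number of pairs $\{A,-A\}$ of orbits of $\tau$
with $A\neq-A$, and
\begin{equation}\label{eq:length}
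\lgb(\tau)=n-\dim F(\tau).
\end{equation}
\end{lemma}

\begin{proof}
A function in $F(\tau)$ vanishes on the inversion-invariant orbits of $\tau$.
On each remaining pair of orbits $A,-A$ it takes two opposite values, which
can be chosen freely. This gives the dimension of $F(\tau)$. It also shows
that $F(\tau)$ consists of the odd functions constant on the blocks of
$\Otilda(\tau)$, and that these functions separate distinct blocks. Hence
$1^o$ holds.

Each generator of $B_n$ fixes a hyperplane of $V$ pointwise, so
$\lgb(\tau)\geq n-\dim F(\tau)$. On the other hand, a pair of cycles
$(a_1,\ldots,a_k)(-a_1,\ldots,-a_k)$ is a product of $k-1$ generators, and one
more factor $(a_1,-a_1)$ on the left turns it into
$(a_1,\ldots,a_k,-a_1,\ldots,-a_k)$. Factoring all the cycles of $\tau$ in
this way uses $n-\dim F(\tau)$ generators.
\end{proof}

In particular $F(\gamma)=\{0\}$. So $\lgb(\gamma)=n$, and $1-\gamma$ is
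injective on $V$.

\section{A dimension count, and proof of Theorem \ref{thm:interval}}

\begin{lemma}\label{lem:count}
For every permutation $\tau$ of $X$ we have
\begin{equation}\label{eq:count}
(1-\gamma)\Fix(\tau^{-1}\gamma)\ \subseteq\
\bigl(\Fix(\tau)+\Fix(\gamma)\bigr)^{\perp},
\end{equation}
and the left-hand side has codimension $\delta(\tau,\gamma)$ in the right-hand
side. In particular, $\delta(\tau,\gamma)\geq0$.
\end{lemma}

\begin{proof}
On $\Fix(\tau^{-1}\gamma)$ the operators $1-\gamma$ and $1-\tau$ agree, which
gives the inclusion. Their kernel on this space is
$\Fix(\tau)\cap\Fix(\gamma)$, of dimension $k:=\#(\tau,\gamma)$. So the two
sides of \eqref{eq:count} have dimensions $\#(\tau^{-1}\gamma)-k$ and
$|X|-(\#(\tau)+\#(\gamma)-k)$. The difference is $\delta(\tau,\gamma)$.
\end{proof}

\begin{prop}\label{prop:key}
If $\tau\in\sncb(p,q)$, then
\begin{equation}\label{eq:key}
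(1-\gamma)\,F(\tau^{-1}\gamma)=V\ominus F(\tau).
\end{equation}
Consequently $\dim F(\tau^{-1}\gamma)=\lgb(\tau)$.
\end{prop}

\begin{proof}
The inclusion ``$\subseteq$'' follows from \eqref{eq:count}. Let $h\in V$ be
perpendicular to $F(\tau)$. Since $h$ is perpendicular to all even functions
and $F(\gamma)=\{0\}$, it lies in the right-hand side of \eqref{eq:count}. But
\eqref{eq:count} is an equality, because $\delta(\tau,\gamma)=0$. So
$h=(1-\gamma)f$ for some $f\in\Fix(\tau^{-1}\gamma)$. As $h$ is odd, we may
replace $f$ by its odd part, which lies in $F(\tau^{-1}\gamma)$. This proves
\eqref{eq:key}. The last statement follows by taking dimensions, since
$1-\gamma$ is injective on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
By \eqref{eq:length}, the inequality $\tau\leq\gamma$ is equivalent to
\begin{equation}\label{eq:below}
\dim F(\tau)+\dim F(\tau^{-1}\gamma)=n .
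\end{equation}

``$\Rightarrow$'' For $\tau\in\sncb(p,q)$, this is given by Proposition
\ref{prop:key}.

``$\Leftarrow$'' Assume \eqref{eq:below}. By Lemma \ref{lem:dict}, the three
permutations $\tau$, $\tau^{-1}\gamma$, $\gamma$ have altogether $2n$ cycles
which are not inversion-invariant. If $z$ is the total number of their
inversion-invariant cycles, then \eqref{eq:delta} becomes
\[
\delta(\tau,\gamma)=2\,\#(\tau,\gamma)-z .
\]
Let $W$ be an orbit of the group generated by $\tau$ and $\gamma$. It is a
union of orbits of $\gamma$, so $W=-W$ and $W$ contains at least one of the
$z$ cycles. An inversion-invariant cycle is an odd permutation, while a pair
of opposite cycles is an even one. By taking signs in the identity
$\tau\cdot(\tau^{-1}\gamma)=\gamma$ restricted to $W$, we see that $W$
contains an even number of the $z$ cycles, hence at least two. Thus
$z\geq2\,\#(\tau,\gamma)$, that is, $\delta(\tau,\gamma)\leq0$. Lemma
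\ref{lem:count} now forces $\delta(\tau,\gamma)=0$.
\end{proof}

\section{The map {\boldmath$\Otilda$}, and proof of Theorem \ref{thm:iso}}

\begin{prop}\label{prop:order}
For $\sigma,\tau\in\sncb(p,q)$, we have $\sigma\leq\tau$ if and only if
$F(\tau)\subseteq F(\sigma)$.
\end{prop}

\begin{proof}
``$\Rightarrow$'' The space $F(\sigma)\cap F(\sigma^{-1}\tau)$ is contained in
$F(\tau)$. Its codimension in $V$ is at most
$\lgb(\sigma)+\lgb(\sigma^{-1}\tau)=\lgb(\tau)$, which is the codimension of
$F(\tau)$. So the two spaces are equal, and $F(\tau)\subseteq F(\sigma)$.

``$\Leftarrow$'' We have $V\ominus F(\sigma)\subseteq V\ominus F(\tau)$. Since
$1-\gamma$ is injective on $V$, Equation \eqref{eq:key} gives
$F(\sigma^{-1}\gamma)\subseteq F(\tau^{-1}\gamma)$. Therefore
\[
\sigma=\tau=1\ \mbox{ on }F(\tau),\qquad
\sigma=\tau=\gamma\ \mbox{ on }F(\sigma^{-1}\gamma).
\]
Both of these subspaces thus lie in $F(\sigma^{-1}\tau)$, and their
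intersection lies in $F(\gamma)=\{0\}$. By \eqref{eq:length} and Proposition
\ref{prop:key},
\[
\lgb(\sigma^{-1}\tau)\ \leq\ n-\dim F(\tau)-\dim F(\sigma^{-1}\gamma)
\ =\ \lgb(\tau)-\lgb(\sigma).
\]
The opposite inequality is the triangle inequality for $\lgb$, so
$\sigma\leq\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\sigma,\tau\in\sncb(p,q)$. By Proposition \ref{prop:order} and Lemma
\ref{lem:dict}, we have $\sigma\leq\tau$ if and only if
$\Otilda(\sigma)\leq\Otilda(\tau)$. In particular $\Otilda$ is injective on
$\sncb(p,q)$, and it maps onto $\ncb(p,q)$ by definition.
\end{proof}

\begin{rem}
The only property of $\gamma$ used so far is that all its orbits are
inversion-invariant. So the same proofs give Theorems \ref{thm:interval} and
\ref{thm:iso} for any number of boundary circles. This covers the disc, as
well as the multiannular setting considered in \cite[Section 6]{GNO}.
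\end{rem}

\section{The lattice property of {\boldmath$\ncb(n-1,1)$}}

In this section $p=n-1$ and $q=1$, so the orbits of $\gamma$ are
\[
Y:=\{\pm1,\ldots,\pm(n-1)\}\quad\mbox{and}\quad Z:=\{n,-n\}.
\]

\subsection{Partitions in a disc}

Let $\lambda$ be a permutation of a finite set $W$ with a single orbit. A
{\bf crossing} of a partition of $W$ consists of four distinct points
$a,b,c,d$, met in this order along the cycle $\lambda$, such that $a,c$ lie in
one block and $b,d$ lie in another. A partition without crossings is
{\bf non-crossing}. A crossing of $\pi\wedge\rho$ is a crossing of $\pi$ or of
$\rho$, so the intersection meet of non-crossing partitions is non-crossing.
We will use the following classical fact; see \cite[Section 1.3]{B97}.

\begin{prop}\label{prop:disc}
The map $\Omega$ is a bijection from $\snc(W,\lambda)$ onto the set of
non-crossing partitions of $W$. Its inverse makes each block into a cycle, in
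the cyclic order inherited from $\lambda$.
\end{prop}

\subsection{A description of {\boldmath$\ncb(n-1,1)$}}

\begin{notation}
$1^o$ A partition of $X$ will be called {\bf signed} if it is invariant under
$x\mapsto-x$ and has at most one zero-block. If $\pi$ and $\rho$ are signed
then so is $\pi\wedge\rho$, since a zero-block of $\pi\wedge\rho$ must be the
intersection of zero-blocks of $\pi$ and $\rho$. We write $\pi|W$ for the
partition induced by $\pi$ on $W\subseteq X$.

$2^o$ For $y\in Y$ put $\kappa_y:=\gamma\cdot(y,n)(-y,-n)$. This permutation
has two cycles, namely
\[
\lambda_y:=\bigl(\gamma(y),\gamma^2(y),\ldots,\gamma^{n-1}(y),n\bigr)
\]
and its negative. Hence $\lgb(\kappa_y)=n-1$ and $\kappa_y\leq\gamma$. Let
$H_y$ be the set of entries of $\lambda_y$. Then $H_y\cap Y$ is a
{\bf half-circle}, by which we mean a set of $n-1$ consecutive points among
the $2(n-1)$ points of $Y$. Crossings in $Y$ will refer to the cycle
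$\gamma|Y$, and crossings in $H_y$ to the cycle $\lambda_y$.

$3^o$ For $y\in Y$, let $\cN_y$ be the set of signed partitions
$\pi\leq\{H_y,-H_y\}$ such that $\pi|H_y$ is non-crossing. Let $\cN_0$ be the
set of signed partitions $\pi$ such that $\pi|Y$ is non-crossing and the block
containing $n$ is either $\{n\}$ or the zero-block.
\end{notation}

\begin{lemma}\label{lem:cover}
We have $\ncb(n-1,1)=\cN_0\cup\bigcup_{y\in Y}\cN_y$. More precisely:

$1^o$ $\cN_0$ is the image under $\Otilda$ of
$\{\tau\in\sncb(n-1,1)\mid\tau(Z)=Z\}$.

$2^o$ $\cN_y$ is the image under $\Otilda$ of
$\{\tau\in B_n\mid\tau\leq\kappa_y\}$, which is a subset of $\sncb(n-1,1)$.

$3^o$ If $\tau\in\sncb(n-1,1)$ and $\tau(Z)\neq Z$, then $\tau\leq\kappa_y$
for some $y\in Y$.
\end{lemma}

\begin{proof}
$1^o$ Let $\tau\in B_n$ preserve $Z$. Then $\delta(\tau,\gamma)$ is the sum of
the corresponding quantities on $Y$ and on $Z$, and the latter is $0$ for both
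permutations of $Z$. So $\tau\in\sncb(n-1,1)$ exactly when
$\tau|Y\in\snc(Y,\gamma|Y)$. Negation is a rotation of the circle $Y$. Hence,
by Proposition \ref{prop:disc}, the possible restrictions $\tau|Y$ correspond
to the non-crossing partitions of $Y$ which are invariant under negation. Such
a partition has at most one zero-block, because any two diameters cross. To
get $\Otilda(\tau)$ from it, we add the blocks $\{n\},\{-n\}$ if $\tau(n)=n$,
and we put $\pm n$ in the zero-block (creating one if necessary) if
$\tau(n)=-n$. This produces exactly $\cN_0$.

$2^o$ If $\tau\leq\kappa_y$, then $\tau\in\sncb(n-1,1)$ by Theorem
\ref{thm:interval}, and $\tau$ preserves $H_y$ by Theorem \ref{thm:iso}. An
element $\tau\in B_n$ which preserves $H_y$ is determined by its restriction
$\tau_o$ to $H_y$. This restriction can be any permutation of $H_y$, and
$\lgb(\tau)=n-\#(\tau_o)$. For such $\tau$, the inequality $\tau\leq\kappa_y$
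therefore reads
\[
\#(\tau_o)+\#(\tau_o^{-1}\lambda_y)=n+1,
\]
which means that $\tau_o\in\snc(H_y,\lambda_y)$. Now apply Proposition
\ref{prop:disc}.

$3^o$ The permutation $\tau^{-1}\gamma$ does not preserve $Z$ either, so
$y:=\tau^{-1}\gamma(n)$ lies in $Y$. Then
\[
F(\tau^{-1}\gamma)\subseteq\{f\in V\mid f(y)=f(n)\}=F(\kappa_y^{-1}\gamma).
\]
Equation \eqref{eq:key} turns this into $F(\kappa_y)\subseteq F(\tau)$, and
Proposition \ref{prop:order} gives $\tau\leq\kappa_y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

\begin{lemma}\label{lem:restrict}
If $\rho\in\ncb(n-1,1)$, then $\rho|H_y$ is non-crossing for every $y\in Y$.
\end{lemma}

\begin{proof}
First, $\rho|Y$ is non-crossing. For $\rho\in\cN_0$ this holds by definition.
For $\rho\in\cN_x$ with $x\in Y$, it holds because $\rho|Y$ is made of
non-crossing partitions of two complementary half-circles.

So a crossing of $\rho|H_y$ would have the form $a,b,c,n$, where $a,b,c$ occur
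in this order along the half-circle $H_y\cap Y$. Note that the arc going from
$a$ through $b$ to $c$ is the shorter of the two arcs of $Y$ between $a$ and
$c$.

{\em Case 1.} $\rho\in\cN_0$. The block containing $b$ and $n$ is then the
zero-block, so it contains $-b$. Thus $a,b,c,-b$ is a crossing of $\rho|Y$,
which is impossible.

{\em Case 2.} $\rho\in\cN_x$ with $x\in Y$. Since $a$ and $c$ share a block,
one of the half-circles $\pm(H_x\cap Y)$ contains both of them. It then
contains the shorter arc between them, and in particular $b$. But $b\in H_x$,
because $b$ and $n$ share a block. So $a,b,c$ occur in this order along
$H_x\cap Y$, and $a,b,c,n$ is a crossing of $\rho|H_x$, which is again
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $\pi,\rho\in\ncb(n-1,1)$, and consider the signed partition
$\nu:=\pi\wedge\rho$.

Suppose that $\pi,\rho\in\cN_0$. Then $\nu|Y$ is non-crossing. If $\{n\}$ is a
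block of $\pi$ or of $\rho$, it is a block of $\nu$; otherwise $n$ and $-n$
lie in the same block of $\nu$. So $\nu\in\cN_0$.

In the remaining case we may assume, by Lemma \ref{lem:cover}, that
$\pi\in\cN_y$ for some $y\in Y$. Then $\nu\leq\pi\leq\{H_y,-H_y\}$, and
$\nu|H_y=(\pi|H_y)\wedge(\rho|H_y)$ is non-crossing by Lemma
\ref{lem:restrict}. So $\nu\in\cN_y$.

Thus $\nu\in\ncb(n-1,1)$, and $\nu$ is the greatest lower bound of $\pi$ and
$\rho$ in this poset. Since the poset is finite and has the largest element
$\Otilda(\gamma)=\{X\}$, the meet of all the common upper bounds of $\pi$ and
$\rho$ is their least upper bound.
\end{proof}

\section{Consequences in type D}

Let $D_n$ be the group of even permutations in $B_n$, that is, of the elements
with an even number of inversion-invariant cycles. It contains $\gamma$. The
generators $(i,j)(-i,-j)$ define a length $\lgd$ on $D_n$, and hence a partial
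order as in \eqref{eq:order}. For arbitrary $p$ and $q$, put
$\sncd(p,q):=\sncb(p,q)\cap D_n$, and let $\ncd(p,q)$ be its image under
$\Otilda$. We first recover Corollaries 7.1 and 7.2 of \cite{NO09}.

\begin{cor}
The set $\sncd(p,q)$ is the interval below $\gamma$ in $D_n$, and $\Otilda$ is
a poset isomorphism from this interval onto $\ncd(p,q)$.
\end{cor}

\begin{proof}
Clearly $\lgd\geq\lgb$ on $D_n$. For $\tau\in D_n$, the shortest factorization
found in Lemma \ref{lem:dict} has an even number of factors $(a,-a)$, and they
can all be placed on the left. A product $(a,-a)(b,-b)$ of two of them equals
the product of the two generators $(a,b)(-a,-b)$ and $(a,-b)(-a,b)$. Hence
$\lgd=\lgb$ on $D_n$, and both statements follow by restricting Theorems
\ref{thm:interval} and \ref{thm:iso}.
\end{proof}

The next result is due to Athanasiadis and Reiner \cite{AR04}, and is quoted
from there in \cite{NO09}. It also follows from Section 5.

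\begin{cor}
For $n\geq2$, the poset $\ncd(n-1,1)$ is a lattice.
\end{cor}

\begin{proof}
Let $\tau\in\sncb(n-1,1)$. If $\Otilda(\tau)$ has a zero-block $M$, then it
lies in no $\cN_y$ with $y\in Y$. By Lemma \ref{lem:cover} and its proof,
$\tau$ then preserves $Z$, and its inversion-invariant orbits are the
non-empty sets among $M\cap Y$ and $M\cap Z$. So a partition in $\ncb(n-1,1)$
belongs to $\ncd(n-1,1)$ exactly when it has no zero-block, or has a
zero-block which properly contains $Z$.

Let $\pi,\rho\in\ncd(n-1,1)$, and put $\nu:=\pi\wedge\rho\in\ncb(n-1,1)$. If
$\nu\in\ncd(n-1,1)$, it is the required greatest lower bound. If not, then $Z$
is a block of $\nu$, and $\nu\in\cN_0$. Splitting $Z$ into singletons gives a
partition $\nu'\in\cN_0$ without zero-block, so $\nu'\in\ncd(n-1,1)$. An
element of $\ncd(n-1,1)$ which lies below $\nu$ cannot have $Z$ as a block,
and therefore lies below $\nu'$. Thus $\nu'$ is the greatest lower bound of
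$\pi$ and $\rho$. Least upper bounds exist as before, since
$\{X\}\in\ncd(n-1,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A09} D. Armstrong. Generalized noncrossing partitions and
combinatorics of Coxeter groups, {\em Mem. Amer. Math. Soc.} 202 (2009),
no.~949.

\bibitem{AR04} C.A. Athanasiadis, V. Reiner. Noncrossing partitions for the
group $D_n$, {\em SIAM J. Discrete Math.} 18 (2004), 397--417.

\bibitem{Be03} D. Bessis. The dual braid monoid, {\em Ann. Sci. \'Ecole Norm.
Sup.} 36 (2003), 647--683.

\bibitem{B97} P. Biane. Some properties of crossings and partitions,
{\em Discrete Math.} 175 (1997), 41--53.

\bibitem{BGN03} P. Biane, F. Goodman, A. Nica. Non-crossing cumulants of
type B, {\em Trans. Amer. Math. Soc.} 355 (2003), 2263--2303.

\bibitem{BW02a} T. Brady, C. Watt. A partial order on the orthogonal group,
{\em Comm. Algebra} 30 (2002), 3749--3754.

\bibitem{BW02b} T. Brady, C. Watt. $K(\pi,1)$'s for Artin groups of finite
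type, {\em Geom. Dedicata} 94 (2002), 225--250.

\bibitem{CPZ26} E. Cainelli, G. Paolini, R. Zaccaria. Noncrossing
combinatorics of quasi-Coxeter elements, arXiv:2610.11728.

\bibitem{C72} R.W. Carter. Conjugacy classes in the Weyl group,
{\em Compositio Math.} 25 (1972), 1--59.

\bibitem{G26} T. Gobet. Absolute moved spaces and noncrossing partition posets
in arbitrary Coxeter groups, arXiv:2609.37867.

\bibitem{GNO} I.P. Goulden, A. Nica, I. Oancea. Enumerative properties of
$NC^{(B)}(p,q)$, arXiv:0708.2212.

\bibitem{M84} A. Mach\`{\i}. Homologische Methoden in der Theorie der
Hyperkarten, {\em S\'em. Lothar. Combin.} B10u (1984), 3 pp.

\bibitem{MP21} J. McCammond, G. Paolini. Factoring isometries of quadratic
spaces into reflections, arXiv:2103.02507.

\bibitem{MN04} J.A. Mingo, A. Nica. Annular noncrossing permutations and
partitions, and second-order asymptotics for random matrices, {\em Int. Math.
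Res. Not.} (2004), no.~28, 1413--1460.

\bibitem{NO09} A. Nica, I. Oancea. Posets of annular non-crossing partitions
of types B and D, {\em Discrete Math.} 309 (2009), 1443--1466;
arXiv:0705.3076.

\bibitem{R97} V. Reiner. Non-crossing partitions for classical reflection
groups, {\em Discrete Math.} 177 (1997), 195--222.

\bibitem{S77} L.L. Scott. Matrices and cohomology, {\em Ann. of Math.} 105
(1977), 473--492.

\bibitem{W59} G.E. Wall. The structure of a unitary factor group, {\em Publ.
Math. Inst. Hautes \'Etudes Sci.} 1 (1959), 7--23.

\end{thebibliography}

\end{document}
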